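# The miscibility boundary of large trapped dipolar mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The demixing of a harmonically trapped dipolar Bose mixture has so far been located numerically, and over much of the phase diagram it appears as a crossover. We treat it analytically at large atom number $N$, using the three-dimensional Gross-Pitaevskii energy with no ansatz. Components with identical interactions separate within a distance of order $N^{-4/5}$ of the homogeneous threshold. For inequivalent dipoles we obtain the ground-state energy near this threshold exactly to relative order $N^{-2/5}$. We prove that an overlapping mixture has a sharp transition to fine domains at a distance proportional to $N^{-2/5}$ above it. The coefficient is given by a variational formula, which becomes explicit for balanced antiparallel dipoles at every trap aspect ratio. In pancake-shaped traps we prove that the domains go on to break cylindrical symmetry.

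## I. Introduction

Two Bose-Einstein condensates overlap when their mutual repulsion is weak and separate when it is strong. Dipolar forces make this balance depend on the shape of the cloud. The question can now be studied in Er-Dy mixtures [1] and in mixtures of Dy isotopes [2].

Early theory treated antiparallel dipoles [3], ferrofluid patterns [4] and roton immiscibility [5]. Lee, Baillie, Blakie and Bisset [6] then computed phase diagrams in three-dimensional traps, with the dipoles ranging from parallel to antiparallel. They found that equivalent dipoles barely move the miscibility boundary, whereas antiparallel dipoles move it strongly. The homogeneous criterion worked for cigar-shaped traps and failed for pancakes. For most unequal moments they found a symmetry-preserving crossover, which they marked by a chosen value of a density contrast.

Later work used numerics and Gaussian trial states to study spin rotons, stripes and triangular patterns in a planar trap [7,8]. Simulations in a circular box found droplets and rings with a spacing proportional to the axial oscillator length [9]. Rigorous large-$N$ theories exist for nondipolar mixtures [10,11]. We know of none for the boundary studied in Ref. [6].

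Here we derive that boundary for large $N$. The contrast between equivalent and inequivalent dipoles becomes a difference between two exponents, and inequivalent dipoles produce a true singularity of the limiting energy. Several ingredients come from elsewhere. The balance of kinetic and dipolar energies is that of the high-density roton of Santos, Shlyapnikov and Lewenstein [12]. Our reduced dipolar energy is the one used for uniaxial ferromagnets [13,14]. Averaging over magnified windows follows Alberti and Müller [15]. The advantage of needles at small volume fraction is also known in ferromagnets [16].

Section II sets up the problem, and Sec. III explains what the homogeneous criterion implies in a trap. Section IV states and proves the main result. Section V treats symmetry breaking, and Sec. VI concludes.

## II. Formalism

### A. Meanfield theory

We use the model of Ref. [6]. There are $N=N_1+N_2$ atoms of mass $M$ in a trap of aspect ratio $\lambda=\omega_z/\omega_\rho$, with signed dipole moments along $z$. The interaction in momentum space is $g_{ij}+g^{dd}_{ij}(3P-1)$, where $P=k_z^2/k^2$. Each component is stable alone, $g_{ii}>g_{ii}^{dd}$.

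Write $g=\sqrt{g_{11}g_{22}}=4\pi\hbar^2a/M$, $\delta_{12}=g_{12}/g$ and $g_{ij}^{dd}=g\,d_id_j$. Define

$$\alpha_i=\sqrt{g_{ii}/g-d_i^2},\qquad \kappa_i=1/\alpha_i,\qquad b_i=\sqrt3\,d_i/\alpha_i,$$

$$D=b_1-b_2,\qquad \delta_\pm=d_1d_2\pm\alpha_1\alpha_2 .$$

We call the dipoles *inequivalent* if $D\ne0$. This excludes only parallel dipoles with the same relative strength $g_{ii}^{dd}/g_{ii}$.

Let $l_z$ and $\bar l$ be the oscillator lengths for $\omega_z$ and $\bar\omega=(\omega_\rho^2\omega_z)^{1/3}$. Our small parameter is

$$\varepsilon=\lambda^{2/3}\,(4\pi Na/\bar l)^{-2/5}.\tag{1}$$

We measure lengths in units of $R=l_z/\sqrt\varepsilon$, densities $n_i$ in units of $N/\lambda^2R^3$, and the energy in units of $NM\omega_z^2R^2/\lambda^2$. Positions are $(x,z)$ with $x\in\mathbb R^2$. Then $V=(z^2+|x|^2/\lambda^2)/2$ and $\int n_i=\lambda^2N_i/N$.

Phase gradients only raise the energy, so we work with densities. Set

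$$\rho_i=\alpha_in_i,\qquad p=\rho_1+\rho_2,\qquad m=b_1\rho_1+b_2\rho_2,$$

and define $t$ by $\delta_{12}=\delta_++\alpha_1\alpha_2t\varepsilon$. The Gross-Pitaevskii energy is exactly

$$E=\frac{\varepsilon^2}{2}\sum_i\kappa_i\|\nabla\sqrt{\rho_i}\|^2+T[\rho]+t\varepsilon\,\mathcal O[\rho],\tag{2}$$

$$T=\int V\sum_i\kappa_i\rho_i+\tfrac12\|p\|^2+\tfrac12\|P^{1/2}m\|^2,\qquad \mathcal O=\int\rho_1\rho_2 .$$

Unmarked norms are $L^2$ norms, and $\mathcal O$ is the overlap. We take $N\to\infty$ with $\lambda$, $N_1/N_2$, $\alpha_i$ and $d_i$ fixed. Throughout, $\eta$ is a smooth radial probability density supported in the unit ball of the relevant dimension, and $\eta_\ell$ is its dilation to radius $\ell$.

### B. Thomas-Fermi profile

Let $D\neq0$. Then $(p,m)$ determines $\rho$, and $P>0$ almost everywhere, so $T$ is strictly convex. The direct method gives a unique minimizer $\rho^0$, with energy $T^0$ and overlap $\mathcal O^0$. With $h=Pm^0$ and chemical potentials $\mu_i$, it satisfies

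$$W_i:=\kappa_i(V-\mu_i)+p^0+b_ih\ge0,\qquad W_i\rho_i^0=0.\tag{3}$$

Hence every $\rho$ with the same populations obeys

$$T[\rho]-T^0=\sum_i\int W_i\rho_i+\tfrac12\|p-p^0\|^2+\tfrac12\|P^{1/2}(m-m^0)\|^2.\tag{4}$$

We call $c(x)=\rho^0(x,\cdot)$ a *column*, and $I=\{z:c_1c_2>0\}$ its overlap set. The profile $\rho^0$ is generally not explicit, but its columns have a simple structure.

**Lemma 1.** We have

$$\|\partial_zp^0\|^2\le\lambda^2,\qquad \|\nabla p^0\|^2+\|\partial_zm^0\|^2\le\lambda^2+2.\tag{5}$$

For almost every $x$ the column lies in $H^1(\mathbb R)$. On each component interval $J$ of $I$, both $c_i$ are polynomials of degree at most two. Both $|J|$ and $\int_Jp^0dz$ are bounded independently of $x$.

*Proof.* By uniqueness $\rho^0$ is even, so translating it by $\mathbf s$ raises $T$ by $\lambda^2V(\mathbf s)$. Letting $\mathbf s\to0$ in Eq. (4) gives

$$\|\partial_jp^0\|^2+\|P^{1/2}\partial_jm^0\|^2\le\lambda^2\partial_j^2V$$

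in each direction $j$. Since $k^2P=k_z^2$, this proves Eq. (5), and thus $\partial_z\rho_i^0\in L^2$.

On the overlap set, $W_1=W_2=0$ gives $h=\bar h$ and $p^0=\bar p$, where $\bar h$ and $\bar p$ are fixed affine functions of $V$. For a test function $\zeta(z)$, put $u(x)=\int(h-\bar h)\zeta\,dz$. From $\Delta h=\partial_z^2m^0$ we get

$$\Delta_xu=\int\big[(m^0-h+\bar h)\zeta''-\zeta\,\Delta\bar h\big]dz\in L^2_{\rm loc}.$$

Thus $u\in H^2_{\rm loc}$, and $\Delta_xu=0$ almost everywhere on $\{u=0\}$. That set contains the columns with $\operatorname{supp}\zeta\subset I$. Using a countable dense family of $\zeta$, we find that $\partial_z^2m^0$ equals the constant $\Delta\bar h$ on $I$. So $m^0$ and $p^0$ are quadratic on $J$.

Cauchy-Schwarz in the transverse momentum $k_\perp$, with $\int P^2d^2k_\perp=\pi k_z^2$, gives $\int h^2dz\le\|\partial_zm^0\|^2/4\pi$ in each column. Integrating $W_1=0$ over $J$ then yields

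$$\int_Jp^0dz+\kappa_1|J|^3/24\le C\big(|J|+|J|^{1/2}\big).\qquad\square$$

### C. Column energy

Fix a column $c$, and let $Q_L=(-L/2,L/2)^q$ with $q=1$ or $2$. A *pattern* is a smooth field $F(y,z)\in\mathbb R^q$, compactly supported in $Q_L\times I$, such that $f=\nabla_y\cdot F$ satisfies $-c_1<f<c_2$ there. It represents the modulated densities $(c_1+f,c_2-f)$. Its energy is

$$\Phi_t[F]=\int\Big[\frac{w(f)}8|\nabla_yf|^2+\frac{D^2}2|\partial_zF|^2-tf^2\Big]dy\,dz,\tag{6}$$

$$w(f)=\frac{\kappa_1}{c_1+f}+\frac{\kappa_2}{c_2-f}.$$

The three terms are quantum pressure, dipolar energy and the gain from demixing. Define

$$e_q(t;c)=\inf_{L,F}L^{-q}\Phi_t[F],\qquad \tau_q(c)=\sup\{t:e_q(t;c)=0\}.\tag{7}$$

The case $q=1$ allows only stripes.

The function $e_q$ is concave and nonincreasing in $t$, and $-|t|\int(c_1+c_2)^2dz\le e_q\le0$. A pattern remains admissible under a uniformly small change of $c$, and its energy changes continuously. Hence $e_q$ and $\tau_q$ are upper semicontinuous in $c$, and measurable in $x$.

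## III. Homogeneous mixtures

A uniform mixture is stable and miscible for $\delta_-\le\delta_{12}\le\delta_+$ [5,6]. The standard single-component arguments [17] show what this means in a trap. The local interaction energy density in Eq. (2) is

$$\tfrac12(\rho_1-\rho_2)^2+\kappa_1\kappa_2(\delta_{12}-\delta_-)\rho_1\rho_2 .$$

For $\delta_{12}\ge\delta_-$ it is nonnegative, and a ground state exists. For $\delta_{12}<\delta_-$, shrinking a thin vertical needle with $\rho_1=\rho_2$ sends $E$ to $-\infty$. Between $\delta_-$ and $\delta_+$ the energy is convex in the densities, and the ground state is unique and symmetric. The remaining question is what happens above $\delta_+$.

The answer is simple when $d_1=d_2$ and $g_{11}=g_{22}$, so that $\delta_+=1$. With $(n_1,n_2)=n(\cos^2\vartheta,\sin^2\vartheta)$,

$$E=E_1[n]+\frac{\varepsilon^2}2\int n|\nabla\vartheta|^2+(\delta_{12}-1)\int n_1n_2,$$

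where $E_1$ is the single-component energy. At $\delta_{12}=1$ the angle is constant and the components are fully mixed.

For $\delta_{12}>1$, take the minimizer $n$ of $E_1$. Let $\vartheta$ rise from $0$ to $\pi/2$ across a slab of width $\ell$, placed to give the correct populations. Comparison shows that a ground state has

$$\int n_1n_2\le\frac{C\varepsilon^2}{\ell^2(\delta_{12}-1)}+\int_{\rm slab}n^2 .$$

As $n$ converges in $L^2$ to its Thomas-Fermi limit, the last term is small with $\ell$. Separation is therefore complete once $\delta_{12}-1\gg\varepsilon^2\propto N^{-4/5}$.

## IV. Harmonically trapped mixtures

Inequivalent dipoles preserve the overlap over a much wider range.

**Theorem 1.** Let $D\ne0$, with any $\lambda$ and any $N_1/N_2$. For every real $t$,

$$\min E=T^0+\varepsilon\Big[t\,\mathcal O^0+\int e_2(t;c(x))\,dx\Big]+o(\varepsilon).\tag{8}$$

The number

$$t_*=\operatorname*{ess\,inf}_x\ \tau_2(c(x))$$

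is positive, and it is finite exactly when $\mathcal O^0>0$. Ground states converge weakly in $L^2$ to $\rho^0$. Moreover:

1. For $t<t_*$ they converge strongly, and $\mathcal O\to\mathcal O^0$.
2. For $t>t_*$ they stay a positive $L^2$ distance from $\rho^0$, and $\limsup\mathcal O<\mathcal O^0$.

The bracket in Eq. (8) is linear up to $t_*$ and lies strictly below that line afterwards, so it is not analytic at $t_*$. The miscibility boundary is therefore

$$\delta_{12}^c=\delta_++\alpha_1\alpha_2\,t_*\,\varepsilon+o(\varepsilon).\tag{9}$$

Any smooth displacement of one component by the other is already contained in $\rho^0$. The transition adds fine domains of finite contrast. The states constructed below to attain Eq. (8) have domains along $z$, with transverse scale $\sqrt\varepsilon R=l_z$.

We first bound $t_*$ and show that $\mathcal O^0>0$ in three families of traps and mixtures. We then prove Eq. (8) and the two alternatives.

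### A. Position of the boundary

In a column write $p=c_1+c_2$, and let $\bar\kappa=(\sqrt{\kappa_1}+\sqrt{\kappa_2})^2$. Cauchy-Schwarz gives $w(f)\ge\bar\kappa/p$.

Using $\int f^2=-\int F\cdot\nabla_yf$ and completing the square,

$$\Phi_t\ge\int\Big[\frac{D^2}2|\partial_zF|^2-\frac{2t^2|F|^2}{w(f)}\Big].\tag{10}$$

On each interval $J$ we have $\sup_z\|F(\cdot,z)\|^2\le\frac{|J|}4\int_J\|\partial_zF\|^2dz$. It follows that

$$\tau_2^2\ge\inf_J\frac{D^2\bar\kappa}{|J|\int_Jp\,dz}.$$

Lemma 1 now gives $t_*>0$.

For sharper bounds, define

$$\Lambda[v]=\frac{|D|}2\inf_{\varphi\in C_c^\infty(I)}\frac{\big(\int v\varphi^2\int\varphi'^2\big)^{1/2}}{\int\varphi^2}.$$

Then

$$\Lambda[\bar\kappa/p]\le\tau_2(c)\le\Lambda[\kappa_1/c_1+\kappa_2/c_2].\tag{11}$$

For the lower bound, replace $w$ by $\bar\kappa/p$ and Fourier transform in $y$. Use $|\partial_z\hat F|\ge|\partial_z\hat f|/k$, followed by the arithmetic-geometric mean inequality at each wave number $k$. For the upper bound, take $F=s\varphi(z)\sin(ky_1)\mathbf e_1$ with a slowly varying cutoff, let $s\to0$, and optimize over $k$.

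The upper bound is finite whenever $I$ is nonempty, while $\tau_2=\infty$ if $I$ is empty. Thus $t_*<\infty$ exactly when $\mathcal O^0>0$.

Parabolic columns lead to the pure number

$$C_0=\inf_{\varphi\in H_0^1(-1,1)}\frac{\big(\int\frac{\varphi^2}{1-z^2}\int\varphi'^2\big)^{1/2}}{\int\varphi^2},\qquad 1.67<C_0<1.73 .$$

The upper estimate comes from $\varphi=(1-z^2)(1-z^2/3)$. For the lower one, Cauchy-Schwarz shows that $C_0^2$ is at least the lowest Dirichlet eigenvalue $\beta$ of $-\varphi''=\beta(1-z^2)\varphi$. The Hilbert-Schmidt norm of the Green operator on even functions gives

$$\beta^{-2}\le2\int_0^1(1-z)^2(1-z^2)(z-z^3/3)\,dz=\frac{53}{420}.$$

Suppose now that $g_{11}=g_{22}$, as in the main phase diagrams of Ref. [6], and that $\mathcal O^0>0$. Solving $W_1=W_2=0$ gives $p=\gamma(\bar\mu-V)$ on the overlap set, with

$$\gamma=\frac{d_1-d_2}{d_1\alpha_2-d_2\alpha_1}>0,\qquad \bar\mu=\frac{d_1\mu_2-d_2\mu_1}{d_1-d_2}.$$

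Inserting $p\le\gamma(\bar\mu-z^2/2)$ into Eq. (11) gives, for any unequal dipoles and any aspect ratio,

$$t_*\ge\frac{C_0|D|}{2\bar\mu}\sqrt{\frac{\bar\kappa}{2\gamma}}.\tag{12}$$

### B. Antiparallel dipoles

Let $d_2=-d_1$, $g_{11}=g_{22}$ and $N_1=N_2$. Put $\epsilon_{dd}=d_1^2$ and $\alpha=\sqrt{1-\epsilon_{dd}}$. Uniqueness and exchange symmetry give $\rho_1^0=\rho_2^0=(\mu-V)_+/2\alpha$.

The two sides of Eq. (11) now coincide. The threshold is smallest on the trap axis, so Eq. (12) is an equality and $t_*=C_0|D|/(\sqrt2\mu)$. In physical units, for every aspect ratio,

$$\delta_{12}^c=1-2\epsilon_{dd}+C_0\sqrt{6\epsilon_{dd}(1-\epsilon_{dd})}\ \frac{\hbar\omega_z}{\mu_{\rm TF}}+o(N^{-2/5}),\tag{13}$$

$$\mu_{\rm TF}=\frac{\hbar\bar\omega}2\Big[\frac{15Na(1-\epsilon_{dd})}{\bar l}\Big]^{2/5}.$$

This is the threshold of the global ground state: no finite-amplitude pattern preempts it at this order.

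At fixed $\bar\omega$ the shift is proportional to $\lambda^{2/3}N^{-2/5}$. It grows about twentyfold from $\lambda=0.1$ to $\lambda=10$. This is consistent with the finding of Ref. [6] that the homogeneous criterion suits cigars but not pancakes.

### C. Cigar-shaped trap

*If $\alpha_1\neq\alpha_2$, then $\mathcal O^0>0$ for all sufficiently small $\lambda$.*

To see this, use $X=x/\lambda$ and divide $T$ by $\lambda^2$. The trap becomes isotropic and the populations become $N_i/N$. The aspect ratio enters only through $P_\lambda=k_z^2/(k_z^2+\lambda^{-2}k_X^2)$. Call the minimizer $\rho^\lambda$.

As $\lambda\to0$, $P_\lambda\to0$ almost everywhere. The minimizer $\rho^*$ without the dipolar term has $p^*=\max\{0,\kappa_1(\mu_1-V),\kappa_2(\mu_2-V)\}$. It is a ball of one component inside a shell of the other, with $p^*>0$ at the interface.

Use $\rho^*$ as a trial state, and apply Eq. (4) for the limit problem. This gives $p^\lambda\to p^*$ in $L^2$ and $\int W_i^*\rho_i^\lambda\to0$, hence $\rho^\lambda\to\rho^*$ in $L^2$. Since $\|\partial_zp^\lambda\|\le1$ by Eq. (5), also $\sup_z|p^\lambda-p^*|\to0$ in measure in $X$.

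For small $\lambda$, a positive-measure set of columns therefore contains an interval on which $p^\lambda>0$ and both components occur. The open sets $\{c_1>0\}$ and $\{c_2>0\}$ cover this interval, so they intersect.

### D. Pancake-shaped trap

*For any inequivalent dipoles, $\mathcal O^0>0$ for all sufficiently large $\lambda$.*

Now $P_\lambda$ increases to $1$. The minimizer $\rho^\infty$ for $P=1$ solves a strictly convex quadratic problem at each point. It is a continuous, piecewise linear function of $V$, with $p^\infty>0$ exactly for $V<\max_i\mu_i$. By connectedness its two components overlap.

Using $\rho^\infty$ as a trial state, lower semicontinuity and uniqueness give $\rho^\lambda\rightharpoonup\rho^\infty$. In the limit problem $\partial_z\rho_i^\infty\,\partial_zW_i=0$ almost everywhere. Summing and integrating gives

$$\|\partial_zp^\infty\|^2+\|\partial_zm^\infty\|^2=1 .$$

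By Eq. (5), the same expression for $\rho^\lambda$ is at most $1+2\lambda^{-2}$. Hence $\partial_z\rho^\lambda\to\partial_z\rho^\infty$ strongly. The one-dimensional inequality $\|u\|_\infty^3\le C\|u\|_1\|u'\|^2$ then yields

$$\sup_z|\rho^\lambda-\rho^\infty|\to0\quad\text{in measure in }X.\tag{14}$$

The overlap therefore persists at large finite $\lambda$.

### E. Upper bound on the energy

We smooth $\rho^0$ and then add nearly optimal patterns.

*Smoothing.* Let $\tilde\rho=\eta_\ell*\rho^0$ in three dimensions, with $\ell=s\sqrt\varepsilon$ and $s$ small and fixed. Convexity and the translation identity in Lemma 1 give

$$T[\tilde\rho]-T^0\le Cs^2\varepsilon.\tag{15}$$

The function $\ell^2|\nabla\tilde\rho_i|^2/\tilde\rho_i$ tends to zero at Lebesgue points of $\rho_i^0$. By Cauchy-Schwarz it is bounded by $(|\nabla\eta|^2/\eta)_\ell*\rho_i^0$, which converges in $L^1$. Its integral therefore tends to zero, and the kinetic energy of $\tilde\rho$ is $o(\varepsilon)$.

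*Choosing patterns.* Fix $\sigma>0$. By separability, the infimum in Eq. (7) can be taken over one countable list of fields. Dominated convergence and Lusin's theorem give finitely many disjoint compact sets $S_j$, on which $c(x)$ is continuous in the supremum norm, and patterns $F_j$ admissible throughout $S_j$, such that

$$\sum_j\int_{S_j}L_j^{-2}\Phi_t[F_j]\,dx\le\int e_2\,dx+\sigma.\tag{16}$$

By Lebesgue differentiation and Egorov's theorem, we may also assume that $\tilde\rho(x',\cdot)-c(x)\to0$ uniformly for $x\in S_j$ and $|x'-x|=O(\sqrt\varepsilon)$.

*The trial state.* Place a rescaled copy of $F_j$ in each square of a grid of mesh $L_j\sqrt\varepsilon$ that meets $S_j$. For small $\varepsilon$ all these squares are disjoint. Call the resulting field $F$, and set

$$f=\sqrt\varepsilon\,\nabla_x\cdot F,\qquad\rho=\tilde\rho+(f,-f).$$

The populations and $p$ are unchanged. On the support of $F$, both $\rho_i$ and $\tilde\rho_i$ are bounded away from zero, and $\rho_i\le C\tilde\rho_i$ everywhere.

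The first two terms of Eq. (4) are thus $O(s^2\varepsilon)$, by Eq. (15). Since $\|P^{1/2}f\|^2\le\varepsilon\|\partial_zF\|^2$,

$$T[\rho]-T^0\le\varepsilon\Big[\frac{D^2}2\|\partial_zF\|^2+Cs\Big].$$

Also $f\rightharpoonup0$, so $\mathcal O=\mathcal O^0-\|f\|^2+o(1)$. Only $\nabla_xf$ contributes to the kinetic energy at order $\varepsilon$. These three contributions are Riemann sums for the left side of Eq. (16). Letting $\varepsilon$, $s$ and $\sigma$ tend to zero in that order proves the upper bound in Eq. (8).

### F. Lower bound on the energy

A window cut from a ground state obeys no lateral boundary condition. We first show that this freedom gains nothing in a large window.

Call $F$ a *free pattern* if $F\in H_0^1(J;L^2(Q_L))$ on each $J$, its divergence satisfies $-c_1\le f\le c_2$, and $\Phi_t[F]$ is finite.

**Lemma 2.** For a fixed column, every free pattern satisfies $L^{-q}\Phi_t[F]\ge e_q(t;c)-o(1)$ as $L\to\infty$, uniformly in $F$.

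*Proof.* We may assume $t>0$ and $\Phi_t\le0$, so each term of Eq. (6) is $O(L^q)$. Fix $\sigma>0$. Using logarithmic cutoffs, choose $\theta\in C_c^\infty(I)$ with

$$0\le\theta\le1-\sigma,\qquad|\theta'|\le\frac{\sigma}{\operatorname{dist}(z,\partial I)},\qquad\int_I(1-\theta^2)p^2\le3\sigma\int p^2 .$$

Let $\chi(y)=\chi_0(y/L)$, where $\chi_0\in C_c^\infty(Q_1)$, $0\le\chi_0\le1$ and $\int\chi_0^2\ge1-\sigma$.

Take $\ell=L^{2/3}$, and choose $\eta$ with $0\le\hat\eta\le1$. Let $K$ be the radial field supported in $|y|\le\ell$ whose divergence is the Dirac mass minus $\eta_\ell$. On the support of $\chi$ define $Y=K*f$. Since $f$ is bounded, $|Y|\le C\ell$.

The maps $F\mapsto Y$ and $f\mapsto\nabla_yY$ have the Fourier multiplier $(1-\hat\eta_\ell)\,k\otimes k/k^2$. Thus $\|\partial_zY\|\le\|\partial_zF\|$ and $\|\nabla_yY\|\le\|f\|$. Moreover $\|F(\cdot,z)\|\le CL^{q/2}$ for each $z$, so

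$$|\eta_\ell*f|=|\nabla\eta_\ell*F|\le C\ell^{-1-q/2}L^{q/2}\to0 .$$

The field $\tilde F=\theta\chi Y$ has compact support and divergence

$$\tilde f=\theta\chi f+\xi,\qquad\xi=\theta\,(Y\cdot\nabla\chi-\chi\,\eta_\ell*f).$$

The preceding bounds give $\|\xi\|_\infty\to0$ and $\|\nabla_y\xi\|^2=o(L^q)$. On the support of $\theta$, the densities $c_1+\theta\chi f$ and $c_2-\theta\chi f$ are at least $\sigma c_1$ and $\sigma c_2$. For large $L$, therefore, $\tilde f$ obeys the constraints strictly, and $w(\tilde f)=(1+o(1))\,w(\theta\chi f)$ is bounded there.

We now compare the three terms of Eq. (6).

- Since $u^2w(uf)\le w(f)$ for $0\le u\le1$, the first rises by at most $o(L^q)$.
- Hardy's inequality on each $J$ gives $\|\partial_z\tilde F\|\le(1+2\sigma)\|\partial_zF\|$.
- Since $|f|\le p$, we have $\|\tilde f\|^2\ge\|f\|^2-(C\sigma+o(1))L^q$.

Mollifying $\tilde F$ gives a pattern with almost the same energy. Hence $e_q\le L^{-q}\Phi_t[F]+C\sigma+o(1)$, with $C$ independent of $\sigma$. $\square$

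Now let $\rho$ be a ground state, and put $f=\rho_1-\rho_1^0$.

*Step 1: global estimates.* The upper bound, Eq. (4) and $\rho_1\rho_2\le p^2/4$ show that $T-T^0=O(\varepsilon)$. In particular $p\to p^0$ in $L^2$.

We have $m-m^0=Df+b_2(p-p^0)$. Minimizing the last two terms of Eq. (4) over each Fourier mode of $p-p^0$ gives

$$T-T^0\ge\frac{D^2}2\|\Omega^{1/2}f\|^2,\qquad\Omega=\frac{k_z^2}{k_\perp^2+Bk_z^2},\qquad B=1+b_2^2 .$$

Since $|f|\le p+p^0$, it follows that $f\rightharpoonup0$. Thus $\rho\rightharpoonup\rho^0$, and

$$\mathcal O=\mathcal O^0-\|f\|^2+o(1).\tag{17}$$

Define $r=B\Omega f$ and $\hat G=\varepsilon^{-1/2}k_zk_\perp\hat f/(k_\perp^2+Bk_z^2)$. Then

$$\partial_z(f-r)=\sqrt\varepsilon\,\nabla_x\cdot G,\qquad\varepsilon\|G\|^2\le\|\Omega^{1/2}f\|^2,\qquad\|r\|\to0.\tag{18}$$

To control the ends of the overlap intervals, introduce

$$\Pi=e^{-|x|-|z|}\sum_i\frac{\rho_i}{\rho_i^0+\nu}.$$

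By weak convergence, $\int\Pi$ stays bounded if $\nu\to0$ slowly enough with $\varepsilon$.

*Step 2: windows.* Fix $\sigma>0$ and $L$, and set

$$j_\varepsilon(x)=\frac1{L^2}\int_{Q_L\times\mathbb R}\Big[\sum_i\frac{\kappa_i}2|\nabla_y\sqrt{\rho_i}|^2+\frac{D^2}2|G|^2-tf^2+\sigma\Pi\Big]dy\,dz,$$

where all fields are evaluated at $(x+\sqrt\varepsilon y,z)$. Fubini's theorem and Step 1 give

$$\int j_\varepsilon\,dx\le\frac{E-T^0}\varepsilon-t\,\mathcal O^0+C\sigma+o(1).\tag{19}$$

Pass to a subsequence realizing the lower limit of $(E-T^0)/\varepsilon$. Translations are continuous in $L^2$. So along a further subsequence, for almost every $x$ and every integer $L$, the magnified $p$, $\rho^0$ and $r$ converge in $L^2(Q_L\times\mathbb R)$ to $c_1+c_2$, $c$ and $0$.

The negative part of $j_\varepsilon$ is bounded by the window average of $|t|(p+p^0)^2$, which converges in $L^1(dx)$. Fatou's lemma therefore applies to Eq. (19).

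*Step 3: the limit in one window.* Fix such an $x$ with $\liminf j_\varepsilon(x)<\infty$, and a subsequence attaining this limit. Then $G$ is bounded in $L^2$, and $\nabla_y\rho_1=2\sqrt{\rho_1}\,\nabla_y\sqrt{\rho_1}$ is locally bounded in $L^1$.

Mollifying $f$ in $y$ on a scale $s$ changes it by $O(s)+o(1)$ in $L^1_{\rm loc}$. By Eq. (18), the mollified $f-r$ is bounded in $H^1_{\rm loc}$. Thus $f$ is precompact in $L^1_{\rm loc}$. The bound $|f|\le p+p^0$ upgrades this to precompactness in $L^2(Q_L\times\mathbb R)$.

Let $f$ now denote a strong limit and $G$ a weak limit. They satisfy $-c_1\le f\le c_2$ and $\partial_zf=\nabla_y\cdot G$. In particular $f$ is continuous in $z$ with values in $H^{-1}(Q_L)$. The bound on $\Pi$ gives

$$\int e^{-|z|}\Big[\frac{c_1+f}{c_1}+\frac{c_2-f}{c_2}\Big]dy\,dz<\infty,$$

with $0/0$ read as $0$. Hence $f=0$ for almost every $z$ outside $I$. At each end of an interval $J$, one $c_i$ vanishes at least linearly by Lemma 1, so $\int dz/c_i$ diverges. This forces $f$ to vanish at that end too.

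Let $\bar G$ be the mean of $G$ over $J=(z_1,z_2)$. Then $\nabla_y\cdot\bar G=0$. So $F=\int_{z_1}^z(G-\bar G)\,dz'$ is a free pattern with divergence $f$ and $\|\partial_zF\|\le\|G\|$. Lower semicontinuity gives

$$\liminf j_\varepsilon(x)\ge L^{-2}\Phi_t[F].\tag{20}$$

Insert this in Eq. (19). Let $L\to\infty$ using Lemma 2 and Fatou's lemma, and then let $\sigma\to0$. This proves Eq. (8).

### G. The transition

A ground state at $t$ is a trial state at $t'$, so

$$\min E(t')\le\min E(t)+(t'-t)\,\varepsilon\,\mathcal O .$$

If $t<t_*$, choose $t'$ between them. Equation (8) gives $\liminf\mathcal O\ge\mathcal O^0$, and Eq. (17) gives $\|f\|\to0$.

If $t>t_*$, choose $t'=t_*$. Then

$$\liminf\|f\|^2\ge-\frac1{t-t_*}\int e_2(t;c(x))\,dx>0 .$$

With Eq. (17), this completes the proof of Theorem 1. $\square$

## V. Symmetric and asymmetric immiscible phases

Domains could preserve cylindrical symmetry by forming concentric rings. We show that in flat traps this fails at large $t$.

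Call $N_1/N_2$ *exceptional* if $\mu_1=\mu_2$ in the flat-trap limit of Sec. IV D. In that case $\rho^\infty$ is $(\mu_1-V)_+$ times a vector fixed by the couplings, so at most one population ratio is exceptional. If $g_{11}=g_{22}$, equal populations are exceptional only when $|d_1|=|d_2|$.

**Theorem 2.** Let $D\ne0$, and let $N_1/N_2$ be nonexceptional. For each sufficiently large $t$ there is a $\lambda_0$ with the following property. If $\lambda>\lambda_0$ and $N$ is large enough, no ground state has cylindrically symmetric densities.

This covers every dipole ratio strictly between $-1$ and $1$ for the balanced mixtures of Ref. [6]. It includes the range where a symmetric crossover was found in a pancake trap at $N_1=N_2=10^4$.

### A. Symmetric states

Suppose a sequence of ground states is symmetric. Then $G$ in Eq. (18) is radial. In a window at $x\neq0$, its limit and the free pattern $F$ are parallel to $x$.

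Almost every chord of $Q_L$ in that direction therefore carries a free pattern with $q=1$. Chords shorter than $\sqrt L$ fill an area $O(L^{3/2})$. Applying Lemma 2 to the others improves the lower bound to

$$\liminf\frac{E-T^0}{\varepsilon}\ge t\,\mathcal O^0+\int\max(e_1,e_2)\,dx .$$

This contradicts Eq. (8) if

$$\tau_2(c(x))<t<\tau_1(c(x))\tag{21}$$

on a set of positive measure. That criterion holds at any aspect ratio.

To bound $\tau_1$, use $1/w(f)\le(c_1+f)/\kappa_1$ in Eq. (10). In one dimension the cubic term drops out, because $\int F^2f\,dy=\int F^2\partial_yF\,dy=0$. Arguing as in Sec. IV A,

$$\tau_1^2\ge\inf_J\frac{D^2\kappa_1}{|J|\int_Jc_1dz}\ge\frac{D^2\kappa_1}{C\int|z|\,c_1\,dz}.\tag{22}$$

The second inequality uses Lemma 1. A nonnegative quadratic on $J$ is bounded by a universal multiple of its mean, so half its mass lies at $|z|\ge|J|/C'$ for a universal $C'$.

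### B. Needles at the rim

Label the components so that $\mu_1<\mu_2$ in the flat-trap limit. Near $V=\mu_2$ both densities are small, so $W_1>0$ there. Thus $\rho_1^\infty$ ends, linearly in $V$, at some $V_c<\mu_2$ where $\rho_2^\infty>0$.

Columns just inside this rim have $c_1=A(Z^2-z^2)_+$, with $A>0$ fixed and $Z$ small. On $[-Z,Z]$, $c_2$ is bounded away from zero. Equation (22) gives $\tau_1\ge Z^{-2}/C$.

For $q=2$, take

$$f=c_1(z)u(y),\qquad u=\frac{\eta_\ell-\eta}{2\max\eta},\qquad\ell=C_1Z .$$

This gathers component 1 from the unit disk into a needle. We have $f\ge-c_1/2$, and $f\le c_2/2$ if $C_1$ is large.

Since $u$ is radial with zero mean, it is the divergence of a radial field supported in the unit disk, with squared norm $O(\ln(1/Z))$. Multiply this field by $c_1$ and cut it off near $z=\pm Z$, which changes the energy arbitrarily little. The resulting pattern has

$$\int w|\nabla_yf|^2\le CZ,\qquad\|\partial_zF\|^2\le CZ^3\ln(1/Z),\qquad\|f\|^2\ge Z^3/C .$$

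Dilating $f$ in $y$ by a factor $s$ multiplies these quantities by $1$, $s^4$ and $s^2$. Optimizing over $s$ gives

$$\tau_2\le CZ^{-1}\sqrt{\ln(1/Z)} .$$

For large $t$, Eq. (21) therefore holds on the annulus of columns with $t^{-3/4}<Z<2t^{-3/4}$.

It remains to return to finite $\lambda$. The inequality $\tau_2<t$ persists by Eq. (14) and upper semicontinuity. Equation (14) and the uniform bound on $\int z^2\rho_1^\lambda$ show that $\int|z|c_1dz$ converges in measure on the annulus. So the bound (22) also keeps $\tau_1>t$. For large $\lambda$ both inequalities hold on a set of positive measure, which proves Theorem 2. $\square$

## VI. Conclusions

We have found the large-$N$ ground-state energy of a trapped dipolar mixture near the miscibility threshold, for arbitrary inequivalent dipoles, populations and aspect ratio. Whenever the Thomas-Fermi components overlap, a sharp transition occurs at the boundary (9), a distance of order $N^{-2/5}$ above the homogeneous value. Identical dipoles and scattering lengths instead give separation on the scale $N^{-4/5}$. For balanced antiparallel dipoles the boundary is Eq. (13). In flat traps, needles form before rings at the rim of the inner component, and cylindrical symmetry is lost.

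These are meanfield results with no rate for the remainder, so they do not replace numerics at moderate $N$. We proved overlap for balanced antiparallel mixtures at every aspect ratio, for sufficiently flat traps, and for sufficiently elongated traps with $\alpha_1\neq\alpha_2$. For other parameters we have not excluded a Thomas-Fermi profile that is already fully separated, for which $t_*=\infty$. The optimal domain lattice and the collapse of metastable states below $\delta_-$ are not addressed.
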